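\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fP}{\mathfrak{P}}
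\newcommand{\bv}{\mathbf{v}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\sfh}{\mathsf{h}}
\newcommand{\co}{\mathsf{co}}
\newcommand{\fin}{\mathsf{fin}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A finite Chekanov--Eliashberg algebra for Legendrian graphs]{A finite Chekanov--Eliashberg algebra for Legendrian graphs and its stable-tame invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An and Bae attached to a Legendrian graph in the standard contact $\RR^3$ a differential graded algebra with infinitely many generators, invariant up to a generalized form of stable-tame isomorphism.
We construct a finitely generated algebra which determines theirs and which, for connected graphs, is invariant up to stable-tame isomorphism in Chekanov's original sense.
For disconnected graphs the same holds once the components are joined by auxiliary arcs, and a Reidemeister torsion shows that the arcs matter.
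The new invariant separates infinitely many graphs which have the same An--Bae invariant and quasi-isomorphic algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Chekanov \cite{Chekanov2002} assigned to a Legendrian link in $\RR^3$ a finitely generated free differential graded algebra (DGA), which was later lifted to $\ZZ$ in \cite{ENS2002}.
A Legendrian isotopy changes it by finitely many elementary automorphisms and finitely many births and deaths of cancelling pairs of generators.
This relation, stable-tame isomorphism, is an analogue of simple homotopy equivalence and is finer than quasi-isomorphism.

An and Bae \cite{AB} extended the construction to a Legendrian graph with potential $\cL=(\Lambda,\fP)$.
Their DGA $\cA_\cL$ has infinitely many generators at each vertex, and these form its peripheral structures $\cP_\cL$.
Their main theorem says that $(\cA_\cL,\cP_\cL)$ is invariant up to {\em generalized} stable-tame isomorphism, in which one may also adjoin $m$ generators at an $m$-valent vertex.
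They remark that this operation can be imitated by infinitely many ordinary stabilizations and destabilizations, as in \cite{EN2015}.

Later work either keeps the generalized relation \cite{ABS1,ABS2} or passes to quasi-isomorphism.
Asplund and Ekholm \cite{AE} defined the algebra in all dimensions, with an idempotent for each top handle, and identified it with partially wrapped Floer cohomology. For graphs it is the DGA $\cA^\co_\cL$ of composable words.
Etg\"u and Lekili \cite{EL} showed that the algebra at a vertex is quasi-isomorphic to a finitely generated subalgebra, and B\"acke \cite{Backe} constructed finitely generated DGAs quasi-isomorphic to $\cA_\cL^\co$.
These models are compared only up to quasi-isomorphism.
Our aim is to prove Chekanov's theorem for graphs in its original strength.

\begin{bigtheorem}[Theorems~\ref{thm:DGA} and \ref{thm:invariance}]\label{big:A}
Let $\cL$ be a connected Legendrian graph with potential and $T$ a spanning tree of the underlying abstract graph.
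There is an explicit finitely generated DGA $\cB_{\cL,T}$ which is quasi-isomorphic to $\cA^\co_\cL$ and determines the invariant of An and Bae.
Every Legendrian isotopy induces an ordinary stable-tame isomorphism of these DGAs, which fixes the vertex generators and realizes the isomorphism of An and Bae on homology.
\end{bigtheorem}

Forgetting the idempotents gives a free $\ZZ$-algebra, quasi-isomorphic to $\cA_\cL$, with the same invariance.

Two difficulties have to be overcome.
The first is to discard almost all vertex generators in a way compatible with tame isomorphisms. We do this with an explicit retraction onto the subalgebra of \cite{EL}.
The second is more serious: a generalized stabilization really does change the ordinary stable-tame class.
We determine the change exactly.
Let $\chi(\cL)$ be the {\em writhe matrix}, whose $(e,f)$ entry is the signed number of crossings of the edge $e$ over the edge $f$.

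\begin{bigtheorem}[Theorem~\ref{thm:writhe} and Corollary~\ref{cor:bouquet}]\label{big:B}
Let $\cL$ and $\cL'$ be isotopic connected Legendrian graphs with potential.
Then $\cA^\co_\cL$ and $\cA^\co_{\cL'}$ are stable-tame isomorphic in the ordinary sense, fixing the vertex generators, if and only if $\chi(\cL)=\chi(\cL')$.
In particular, for graphs with one vertex the pair $(\cA_\cL,\cP_\cL)$ itself is invariant up to ordinary stable-tame isomorphism.
\end{bigtheorem}

The key relation is that one generalized stabilization at {\em every} vertex, with coherent degrees, amounts to ordinary stabilizations.
We prove it by sweeping the graph under an auxiliary unknot.
It may be viewed as a universal form, up to sign, of Leverson's theorem \cite{Leverson} that evenly graded augmentations of a knot send the base point variable to $-1$.

For a disconnected graph we join the components by Legendrian arcs, called a {\em tether}, and obtain a finite DGA which is a stable-tame invariant of the tethered graph.
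One would like to dispense with the tether, but Theorems~\ref{big:A} and \ref{big:B} do not extend in that way.

\begin{bigtheorem}[Theorem~\ref{thm:Hopf}]
Theorem~\ref{big:B} fails for the Hopf link $\cH$ with one bivalent vertex on each component.
Moreover, there is a loop of Legendrian graphs based at $\cH$ whose action on homology is not induced by a stable-tame automorphism, fixing the vertex generators, of any generalized stabilization of $\cA^\co_\cH$.
\end{bigtheorem}

The obstruction is the Reidemeister torsion of the bilinearized complex of Bourgeois and Chantraine \cite{BC}. A different Legendrian torsion, defined by generating families, appears in \cite{AGI}.
The same tool shows that our invariant is strictly stronger than the earlier ones.

\begin{bigtheorem}[Theorem~\ref{thm:handcuffs}]
There are smoothly isotopic connected Legendrian graphs with potential $\cL_k$, $k\in\ZZ$, such that the pairs $(\cA_{\cL_k},\cP_{\cL_k})$ are all generalized stable-tame isomorphic and the DGAs $\cA^\co_{\cL_k}$ are all quasi-isomorphic, while the invariants $\cB_{\cL_k,T}$ of Theorem~\ref{big:A} are pairwise distinct.
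\end{bigtheorem}

\subsection*{Summary of the Paper}
Section~\ref{sec:prelim} fixes notation.
In Section~\ref{sec:simple} we describe generalized stabilizations by contractible bimodules and find the relations among them that hold for every embedding.
The finite DGA is constructed in Section~\ref{sec:finite}, and the invariance theorem is proved in Section~\ref{sec:invariance}.
Section~\ref{sec:applications} contains the torsion computations.
From \cite{AB} we use the construction of $\cA_\cL$ and its behavior under a single Reidemeister move, recalled in Proposition~\ref{prop:moves}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Conventions}
Gradings take values in $\ZZ$ or in a cyclic group of even order, so that signs make sense.
Legendrian graphs, potentials and the Reidemeister moves (0), (II), (III), (IV) are those of \cite[Section~2]{AB}.
Graphs are parametrized and in general position, and an isotopy transports the potential and all labels.
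We write $V$ and $E$ for the sets of vertices and edges.

A {\em DGA} is the path algebra over $\ZZ$ of a graded quiver whose set of nodes is $E$, with a differential of degree $-1$ that kills the idempotents $1_e$.
Morphisms fix the idempotents.
The arrows are called {\em generators}, and an element $w=1_ew1_f$ has {\em type} $(e,f)$.
Reading paths as words and each $1_e$ as $1$ turns a DGA $\cA$ into a free DGA $\cA^\flat$ over $\ZZ$ on the same generators.
This operation is functorial, and each map $1_e\cA1_f\to\cA^\flat$ is injective.

\begin{definition}
A {\em finite extension} of a DGA $\cS$ is a DGA $\cS\langle g_1,\dots,g_r\rangle$ with $\partial g_i\in\cS\langle g_1,\dots,g_{i-1}\rangle$.
An {\em elementary automorphism} of the underlying algebra sends one $g_i$ to $\pm g_i+w$, where $w$ has the degree and type of $g_i$ and does not involve $g_i$, and fixes the other generators.
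A {\em tame isomorphism over $\cS$} is a DGA isomorphism composed of finitely many elementary automorphisms and a relabeling of the $g_i$.
A {\em trivial pair} consists of two generators $x,y$ of the same type with $\partial x=y$.
We write $\cA\approx\cA'$, and speak of a {\em stable-tame isomorphism over $\cS$}, if $\cA$ and $\cA'$ are tame isomorphic over $\cS$ after adjoining finitely many trivial pairs.
\end{definition}

These notions pass to $\cA^\flat$, where they are the classical ones.
If $g_i$ has type $(e_i,f_i)$, the {\em Euler matrix}
\[
\chi(\cA)\coloneqq\sum_{i=1}^r(-1)^{|g_i|}e_i\otimes f_i\in\ZZ E\otimes\ZZ E
\]
is an invariant of $\approx$.

\subsection{DGAs of composable words}
Let $v$ be a vertex of valency $m$. Denote its cyclically ordered half-edges by $h_a=h_{a+m}$, $a\in\ZZ$, and the edge containing $h_a$ by $e_a$.
The {\em vertex generators} are $\rho_{ab}=\rho_{a+m,b+m}$ for $a<b$, called $\mathsf v_{a,b-a}$ in \cite{AB}. They have type $(e_a,e_b)$ and satisfy
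\begin{equation}\label{eq:vertex}
\partial\rho_{ac}=\delta_{c-a,m}1_{e_a}+\sum_{a<b<c}(-1)^{|\rho_{ab}|-1}\rho_{ab}\rho_{bc}.
\end{equation}
The grading formulas of \cite[Section~4.2]{AB} can be written as
\[
|\rho_{ab}|=\mu_a-\mu_b-1,\qquad\mu_{a+m}=\mu_a-2,
\]
where $\mu_a$ has the parity of $\fP(h_a)$ if $h_a$ lies to the left of $v$, and the opposite parity otherwise.
These degrees and parities do not change under isotopy, so we fix the $\mu_a$ once for an isotopy class.
Let $\cI$ be the DGA on all the vertex generators.

The potentials at the two ends of an edge differ by the number of half turns of its tangent line. Hence $\mu$ has opposite parities at the two ends.
We orient each edge towards its even end. Then
\[
\delta:\ZZ V\to\ZZ E,\qquad\delta v\coloneqq\sum_{a=1}^m(-1)^{\mu_a}e_a,
\]
is the coboundary map of the oriented graph.

Give a crossing the type (upper edge, lower edge).
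The word read from the boundary of an admissible disk is then a path of the type of the positive corner.
So the disk count of \cite{AB} defines a DGA $\cA^\co_\cL$ with $(\cA^\co_\cL)^\flat=\cA_\cL$; compare \cite[Section~8.3]{AB} and \cite{AE}.
Ordering the crossings by action shows that $\cA^\co_\cL$ is a finite extension of $\cI$.
The peripheral structures at the vertices are the inclusions of the vertex generators, so they are preserved by every morphism over $\cI$.
As for links, a crossing has even degree exactly when it is positive.
Thus $\chi(\cA^\co_\cL)$ is the writhe matrix $\chi(\cL)$.

\section{Simple equivalence of generalized stabilizations}\label{sec:simple}
\subsection{Based bimodules}
The notions in this subsection are modeled on simple homotopy theory \cite{Milnor}.
A {\em based bimodule} over a DGA $\cA$ is a DG bimodule $M=\bigoplus_x\cA1_e\,x\,1_f\cA$, free on a chosen set of homogeneous elements $x$ of types $(e,f)$.
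Its tensor algebra over $\cA$ is a DGA $\cA[M]$, whose generators are those of $\cA$ together with the basis of $M$.
Bimodules over $\cI$ are regarded as bimodules over its extensions by extending scalars.

We call $M$ {\em contractible} if $\partial h+h\partial=1$ for a bimodule map $h$ of degree $1$.
Then all positive tensor powers of $M$ are acyclic, and we identify $H_*(\cA[M])$ with $H_*(\cA)$ by the inclusion.

Two finite based bimodules are {\em simply equivalent}, written $M\sim M'$, if after adding trivial pairs they are related by a relabeling and finitely many changes of basis $x\mapsto\pm x+w$, with $w$ in the bimodule span of the other basis elements.
In that case $\cA[M]\approx\cA[M']$ by an isomorphism which is the identity on $\cA$.

\begin{lemma}\label{lem:split}
Let $M$ be a finite based bimodule and $M'$ a contractible DG sub-bimodule spanned by part of the basis. Then $M\sim M'\oplus M/M'$.
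\end{lemma}
\begin{proof}
On the span $M''$ of the remaining basis elements write $\partial=\partial''+\theta$ with $\theta:M''\to M'$. Then $\partial\theta+\theta\partial''=0$.
If $h$ contracts $M'$, it follows that $\partial(1-h\theta)=(1-h\theta)\partial''$ on $M''$.
Replace each basis element $x$ of $M''$ by $x-h\theta x$.
\end{proof}

\subsection{Twisted complexes}
Given two lists $(e_a,\mu_a)$ and $(e'_b,\mu'_b)$ of edges and degrees, a {\em matrix $Y$ of degree $k$} has entries $Y_{ab}$ of type $(e_a,e'_b)$ and degree $\mu_a-\mu'_b+k$.
Put $(\sfd Y)_{ab}\coloneqq(-1)^{\mu_a}\partial Y_{ab}$. Then $\sfd(YZ)=(\sfd Y)Z+(-1)^kY\sfd Z$.

A {\em twisted complex} $C$ is a finite list with a strictly upper triangular matrix $D$ of degree $-1$ such that $\sfd D=D^2$.
For two twisted complexes the operator
\[
\nabla Y\coloneqq\sfd Y-DY+(-1)^kYD'
\]
has square zero and obeys the same Leibniz rule.
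We let $M_k(C,C')$ be the based bimodule whose basis consists of the entries of a matrix $Y$ of degree $k$, with differential defined by $\nabla Y=0$.

An edge $e$ is a twisted complex with the one-term list $(e,0)$.
For a vertex $v$ take the list $(e_a,\mu_a)_{1\le a\le m}$ and the matrices
\[
(D_j)_{ab}\coloneqq(-1)^{\mu_b}\rho_{a,b+jm},\qquad j\ge0,
\]
of degree $2j-1$, where $\rho_{ab}=0$ for $a\ge b$.
Equation \eqref{eq:vertex} becomes $\sfd D_j=\delta_{j,1}+\sum_{p+q=j}D_pD_q$.
Hence $D_0$ defines a twisted complex $C_v$, on which
\begin{equation}\label{eq:nabla}
\nabla D_1=1,\qquad\nabla D_j=\sum_{p=1}^{j-1}D_pD_{j-p}\quad(j\ge2).
\end{equation}

After changing signs of basis elements, $M_k(C_v,e)$ and $M_k(e,C_v)$ have bases $x_1,\dots,x_m$ and $y_1,\dots,y_m$, with $|x_a|=k+\mu_a$, $|y_b|=k-\mu_b$ and
\begin{equation}\label{eq:basic}
\partial x_a=\sum_{b>a}\rho_{ab}x_b,\qquad
\partial y_b=(-1)^{|y_b|-1}\sum_{a<b}y_a\rho_{ab}.
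\end{equation}
Adjoining them gives, after applying $\flat$, the negative and the positive generalized stabilization of \cite[Section~3.2]{AB}.\footnote{The first formula is printed in \cite{AB} with an additional sign. Up to negating generators, \eqref{eq:basic} is the only choice of signs with $\partial^2=0$.}

\begin{definition}
Let $N\coloneqq(\ZZ V\otimes\ZZ E)\oplus(\ZZ E\otimes\ZZ V)$.
A {\em basic bimodule} $P$ is one of the two bimodules \eqref{eq:basic}, with indices running over any $m$ consecutive integers.
We set $n(P)\coloneqq(-1)^kv\otimes e$ or $(-1)^ke\otimes v$, respectively.
A {\em standard bimodule} is a finite direct sum of basic bimodules and trivial pairs. We extend $n$ additively, with value $0$ on trivial pairs.
\end{definition}

Define $\delta:N\to\ZZ E\otimes\ZZ E$ by $\delta(v\otimes e)=\delta v\otimes e$ and $\delta(e\otimes v)=e\otimes\delta v$.
If $\cA$ is a finite extension of $\cI$ and $P$ is standard, then $\cA[P]$ is a finite extension and
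\begin{equation}\label{eq:euler}
\chi(\cA[P])=\chi(\cA)+\delta n(P).
\end{equation}

\subsection{Relations over the vertex algebra}
\begin{lemma}\label{lem:contract}
If $C$ or $C'$ is the twisted complex of a vertex, then $M_k(C,C')$ is contractible and $M_k(C,C')\oplus M_{k+1}(C,C')\sim0$.
\end{lemma}
\begin{proof}
Given a bimodule map $h$ of degree $1$, define $\sfh$ on matrices with the same sign as $\sfd$.
Applying $\sfh$ to the equation $\sfd Y=DY-(-1)^kYD'$ gives $(\sfd\sfh+\sfh\sfd)Y=\nabla(\sfh Y)$.
By \eqref{eq:nabla} we obtain a contraction by setting $\sfh Y=D_1Y$ in the first case and $\sfh Y=(-1)^kYD_1'$ in the second.

Consider now the bimodule spanned by matrices $Y,Z$ of degrees $k,k+1$, with $\nabla Y=0$ and $\nabla Z=Y$.
By Lemma~\ref{lem:split} it is simply equivalent to the direct sum in question.
The entries of $\sfd Z$ differ from those of $Y$ by combinations of entries of $Z$.
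Using them in place of the entries of $Y$ exhibits the bimodule as a sum of trivial pairs.
\end{proof}

\begin{proposition}\label{prop:relations}
The simple equivalence class over $\cI$ of a standard bimodule $P$ depends only on $n(P)$.
Denoting this class by $[n(P)]$, we have
\[
[v\otimes\delta w-\delta v\otimes w]=0\qquad\text{for all }v,w\in V.
\]
\end{proposition}
\begin{proof}
We first show that the range of indices in \eqref{eq:basic} does not matter.
It suffices to compare $1,\dots,m$ with $2,\dots,m+1$.
Apply the first formula to $x_1,\dots,x_{m+1}$. By \eqref{eq:vertex}, $\partial^2x_1=x_{m+1}$, and $\partial^2x_a=0$ for $a>1$.
We obtain a DG bimodule by adjoining $z$ with $\partial z=x_{m+1}$ and subtracting $z$ from $\partial x_1$.
It contains the trivial pair $z,x_{m+1}$, with quotient the basic bimodule on $x_1,\dots,x_m$.
It also contains the basic bimodule on $x_2,\dots,x_{m+1}$, with quotient the trivial pair $x_1,-z$.
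So the two basic bimodules are simply equivalent, by Lemmas~\ref{lem:split} and \ref{lem:contract}.
For the second formula $\partial^2y_{m+1}=-y_1$. We adjoin $z$ with $\partial z=y_1$, add $z$ to $\partial y_{m+1}$, and argue in the same way.

By Lemma~\ref{lem:contract}, $M_k\sim M_k\oplus M_{k+1}\oplus M_{k+2}\sim M_{k+2}$, and basic bimodules with opposite values of $n$ cancel.
This proves the first statement.

Finally, filter $M_0(C_v,C_w)$ by columns. The quotients are the bimodules $M_{-\mu'_b}(C_v,e'_b)$, where primes refer to $w$.
If we filter by rows, the quotients are the $M_{\mu_a}(e_a,C_w)$.
By Lemma~\ref{lem:split}, $M_0(C_v,C_w)$ represents both $[v\otimes\delta w]$ and $[\delta v\otimes w]$.
\end{proof}

\section{A finite DGA for Legendrian graphs with potentials}\label{sec:finite}
A {\em tether} for $\cL$ is a connected Legendrian graph with potential $\cL^+\supset\cL$ having the same vertices, together with a spanning tree $T$ that contains all the added edges.
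We denote it simply by $T$, and an isotopy of tethered graphs is an isotopy of $\cL^+$.
For connected $\cL$ we always take $\cL^+=\cL$, so that a tether is just a spanning tree.

Let $\cI^\fin\subset\cI$ be generated by the entries of $D_0$ and $D_1$ at all vertices.
This is the subalgebra of \cite{EL}. It has $m(3m-1)/2$ generators at an $m$-valent vertex.

\begin{theorem}\label{thm:DGA}
There is a contractible bimodule $K$ over $\cI^\fin$ with $\cI=\cI^\fin[K]$.
To every tethered graph there is associated a finite extension $\cB_{\cL,T}$ of $\cI^\fin$ such that $\cB_{\cL,T}[K]$ is tame isomorphic over $\cI$ to $\cA^\co_\cL[P]$ for a standard bimodule $P$.

Consequently $\cB_{\cL,T}$ and $\cB_{\cL,T}^\flat$ are quasi-isomorphic to $\cA^\co_\cL$ and $\cA_\cL$, respectively. The stable-tame class of either one, relative to the vertex generators, determines the generalized stable-tame class of $(\cA_\cL,\cP_\cL)$.
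\end{theorem}

\subsection{Truncation}
At each vertex put $Y_j\coloneqq D_j-D_1\nabla D_j$ for $j\ge2$.
By \eqref{eq:nabla} we have $\nabla Y_j=0$, and $Y_j-D_j$ involves only $D_1,\dots,D_{j-1}$.
Thus the entries of the $Y_j$ freely generate $\cI$ over $\cI^\fin$, and
\[
\cI=\cI^\fin[K],\qquad K\coloneqq\bigoplus_{v\in V}\bigoplus_{j\ge2}M_{2j-1}(C_v,C_v).
\]
The contraction of Lemma~\ref{lem:contract} uses only $D_1$, so $K$ is contractible over $\cI^\fin$.

For a finite extension $\cA$ of $\cI$, let $\cA^\fin$ be its quotient by the ideal generated by $K$.
This is a finite extension of $\cI^\fin$.
The equations $Y_j=0$ are the Catalan recursion, so its differential is obtained by substituting
\[
D_j\longmapsto\frac1j\binom{2j-2}{j-1}D_1^{2j-1}\qquad(j\ge2).
\]

\begin{lemma}\label{lem:truncate}
The DGA $\cA$ is tame isomorphic over $\cI$ to $\cA^\fin[K]$, and $\cA\to\cA^\fin$ is a quasi-isomorphism.
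Moreover, $\cA\approx\cA'$ over $\cI$ if and only if $\cA^\fin\approx(\cA')^\fin$ over $\cI^\fin$.
\end{lemma}
\begin{proof}
We adapt Chekanov's argument for the move (II).
Let $g_1,\dots,g_r$ be the generators outside $\cI$ and put $\cS_i=\cI^\fin\langle g_1,\dots,g_i\rangle$.
Suppose that $\cS_{i-1}$ is closed under $\partial$. Then $\cI\langle g_1,\dots,g_{i-1}\rangle=\cS_{i-1}[K]$.
Write $\partial g_i=w_0+w_+$, where $w_0\in\cS_{i-1}$ and $w_+$ has positive tensor degree in $K$.
Since $w_+$ is a cycle, $w_+=\partial w$ for some $w$ of positive tensor degree, with the degree and type of $g_i$.
Replacing $g_i$ by $g_i-w$ makes $\cS_i$ closed under $\partial$ and does not affect $\cA^\fin$.
After $r$ steps $\cA=\cS_r[K]$ and $\cS_r\cong\cA^\fin$.

For the last statement, elementary automorphisms and trivial pairs descend to the quotient. Conversely, a tame isomorphism over $\cI^\fin$ extends by the identity on $K$.
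\end{proof}

\subsection{The correction term}
Assume first that $\cL$ is connected, with spanning tree $T$.
Define $s:\ZZ E\to\ZZ V$ as follows. If $e\notin T$, then $s(e)=0$. If $e\in T$, then $s(e)$ is the sum of the vertices in the component of $T\setminus e$ containing the head of $e$.
Put $p\coloneqq1-\delta s$.
The image of $p$ lies in $\ZZ(E\setminus T)$, and a coboundary supported off $T$ is zero.
So $p\delta=0$, and $p$ is the projection onto the second summand of
\begin{equation}\label{eq:splitting}
\ZZ E=\delta(\ZZ V)\oplus\ZZ(E\setminus T).
\end{equation}

\begin{definition}\label{def:B}
Let
\[
\nu(\cL,T)\coloneqq-(s\otimes1)\chi(\cL)-(p\otimes s)\chi(\cL)\in N.
\]
Let $P_{\cL,T}$ be the shortest direct sum of bimodules $M_k(C_v,e)$ and $M_k(e,C_v)$, with $k\in\{0,1\}$, such that $n(P_{\cL,T})=\nu(\cL,T)$. We define
\[
\cB_{\cL,T}\coloneqq\bigl(\cA^\co_\cL[P_{\cL,T}]\bigr)^\fin.
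\]
For a general tethered graph we use the same formula, with $\nu(\cL,T)$ obtained from $\nu(\cL^+,T)$ by dropping the terms $v\otimes e$ and $e\otimes v$ in which $e$ is an added edge.
\end{definition}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:DGA}}]
Apply Lemma~\ref{lem:truncate} to $\cA^\co_\cL[P_{\cL,T}]$.
The tame isomorphism and the contractions of $K$ and $P_{\cL,T}$ persist after applying $\flat$, which gives the consequences.
\end{proof}

We record two properties of the construction. For connected $\cL$, equation \eqref{eq:euler} and $\delta s=1-p$ give
\begin{equation}\label{eq:normalized}
\chi(\cA^\co_\cL[P_{\cL,T}])=(p\otimes p)\chi(\cL).
\end{equation}
In general, we number the half-edges of $\cL^+$ compatibly with those of $\cL$. Then
\begin{equation}\label{eq:delete}
\cA^\co_\cL[P_{\cL,T}]=\cA^\co_{\cL^+}[P_{\cL^+,T}]\big/(1_e\mid e\text{ is an added edge}).
\end{equation}
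Indeed, the disks that survive in the quotient are those with boundary on the projection of $\cL$. In \eqref{eq:vertex} and \eqref{eq:basic}, exactly the generators involving an added edge disappear.

\begin{example}
If $\cL$ is connected and no crossing lies on $T$, then $\nu(\cL,T)=0$.
For the theta graph of \cite[Section~4]{AB}, with $T$ its edge without crossings, $\cB_{\cL,T}$ is generated by $3$ crossings and $24$ vertex generators.
\end{example}

\section{Sweeping and the invariance theorem}\label{sec:invariance}
\begin{theorem}[Invariance theorem]\label{thm:invariance}
If the tethered graphs $(\cL,T)$ and $(\cL',T)$ are isotopic, then $\cB_{\cL,T}\approx\cB_{\cL',T}$ over $\cI^\fin$.
If $\cL$ is connected and $\gamma$ is any sequence of Reidemeister moves from $\cL$ to $\cL'$, the stable-tame isomorphism can be chosen to induce the isomorphism $\gamma_*$ of An and Bae on homology.
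\end{theorem}

\subsection{Strategy of the proof}
We start from the invariance theorem of An and Bae, in the form in which they prove it.

\begin{proposition}[{\cite[Section~5]{AB}}]\label{prop:moves}
Suppose that $\cL$ and $\cL'$ differ by one Reidemeister move and that $\cL'$ has at least as many crossings as $\cL$.
Then there is a tame isomorphism $\cA^\co_{\cL'}\to\cA^\co_\cL[P]$ over $\cI$, where
\begin{enumerate}
\item $P=0$ for the moves {\rm(0)} and {\rm(III)};
\item $P$ is a trivial pair for the move {\rm(II)};
\item $P$ is basic, with $n(P)=\pm e\otimes v$ or $\pm v\otimes e$, for a move {\rm(IV)} in which the edge $e$ passes over or under the vertex $v$, respectively.
\end{enumerate}
\end{proposition}

In \cite{AB} the isomorphisms are written for the free algebras. They modify only crossing generators, and they add to each crossing a sum of composable words of its own type.
For (III) the word is read from the triangle.
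For (II) the words are obtained from differentials by replacing letters with composable words of the same type \cite{Chekanov2002,ENS2002}.
For (IV) they are read from the boundaries of hybrid disks, with the earlier modifications substituted inductively \cite[Section~5.1]{AB}.
So each elementary factor lifts to the path algebra. The lifted isomorphism commutes with the differentials because $1_e\cA1_f\to\cA^\flat$ is injective.

In the move (IV) all half-edges at $v$ lie on one side of the strand.
Any transverse passage of a strand across $v$ takes this form if we bend the half-edges near $v$ beforehand and straighten them afterwards.
It then consists of exactly one move (IV), together with moves (0) and (II).

An isomorphism over $\cI$ extends by the identity to any standard bimodule.
Hence a sequence $\gamma$ of moves yields a tame isomorphism
\begin{equation}\label{eq:Phi}
\Phi_\gamma:\cA^\co_\cL[Q]\to\cA^\co_{\cL'}[Q']
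\end{equation}
over $\cI$, where $Q$ and $Q'$ are standard and $Q\oplus Q'$ has one basic summand for each move (IV).
The induced map on homology is $\gamma_*$.

We will show that for connected $\cL$ every element of $\ker\delta\subset N$ has trivial class over $\cA^\co_\cL$.
The next lemma shows which relations are missing from Proposition~\ref{prop:relations}. Put $\bv\coloneqq\sum_{v\in V}v$.

\begin{lemma}\label{lem:kernel}
For a connected graph, the kernel of $\delta:N\to\ZZ E\otimes\ZZ E$ is generated by the elements $\bv\otimes e$, $e\otimes\bv$ and $v\otimes\delta w-\delta v\otimes w$.
\end{lemma}
\begin{proof}
Write \eqref{eq:splitting} as $\ZZ E=F\oplus F'$, and write $\ZZ V=\ZZ\bv\oplus W$. Then $\delta:W\to F$ is an isomorphism.
Modulo the first two families, $N$ is the direct sum of $W\otimes F$, $F\otimes W$, $W\otimes F'$ and $F'\otimes W$.
The map $\delta$ sends these isomorphically onto $F\otimes F$, $F\otimes F$, $F\otimes F'$ and $F'\otimes F$.
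The remaining kernel thus lies in the first two summands and is spanned by the third family.
\end{proof}

\subsection{Sweeping a graph under an unknot}
\begin{proposition}\label{prop:sweep}
If $\cL$ is connected, then $[e\otimes\bv]=[\bv\otimes e]=0$ over $\cA\coloneqq\cA^\co_\cL$ for every edge $e$.
\end{proposition}
\begin{proof}
Let $\cU$ be the standard Legendrian unknot with one bivalent vertex and one edge $u$, projecting to a figure eight.
The differential of its crossing is $\pm1_u\pm t$, where $t$ is one of the two degree zero generators $\rho_{12},\rho_{23}$.
Sending both of these to the same suitable sign, and the other generators to $0$, defines a DGA morphism $\cA^\co_\cU\to\ZZ$.

Take $\cU$ very large and place it far above $\Lambda$.
By contact translations, move the projection of $\Lambda$ from the unbounded region into a lobe of the figure eight. Do this away from the vertex of $\cU$, and so that each vertex of $\Lambda$ passes under $u$ exactly once.
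At the beginning and at the end the two projections are disjoint, so the DGA of the union is $\cA^\co_\cU\times\cA$ at both times.
In \eqref{eq:Phi} we can move all basic summands to the source, by Proposition~\ref{prop:relations}. We obtain a tame isomorphism
\[
\Phi:\cG\coloneqq(\cA^\co_\cU\times\cA)\Bigl[P_0\oplus\bigoplus_{v\in V}M_{k_v}(u,C_v)\Bigr]\longrightarrow\cG'\coloneqq(\cA^\co_\cU\times\cA)[P_0']
\]
fixing the vertex generators, where $P_0$ and $P'_0$ are sums of trivial pairs.
Comparing Euler matrices gives $\delta\sum_v(-1)^{k_v}v=0$. Since $\Lambda$ is connected,
\begin{equation}\label{eq:coherent}
\sum_v(-1)^{k_v}v=\pm\bv.
\end{equation}

We now extract a module from $\Phi$.
Let $\eta':\cG'\to\ZZ\times\cA$ be the above morphism on $\cA^\co_\cU$, the identity on $\cA$, and zero on $P'_0$. Put $\eta=\eta'\Phi$.
Call the types $(u,f)$ and $(f,u)$ with $f\in E$ {\em mixed}, and let $J\subset\cG$ be the ideal generated by all elements of mixed type.
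This DG ideal is respected by isomorphisms, and $J/J^2$ is the free $\cG/J$-bimodule on the mixed generators.
Letting $\cG$ act through $\eta$, put
\[
X(\cG)\coloneqq\ZZ\otimes_\cG(J/J^2)\otimes_\cG\cA.
\]
This is a right DG $\cA$-module, based by the generators of types $(u,f)$ with $f\in E$.
Define $X$ in the same way for $\cG'$ and for each stage of the factorization of $\Phi$.

An elementary automorphism $g\mapsto\pm g+w$ induces an elementary change of basis on $X$ if $g$ is a basis element. Otherwise it preserves the basis.
Hence $X(\cG)$ and $X(\cG')$ are related by elementary changes of basis.
The module $X(\cG')$ is a sum of trivial pairs.
Since $\eta$ is the identity on $\cI$, the module $X(\cG)$ is the sum of trivial pairs and of one module for each $v$, given by the second formula in \eqref{eq:basic} with $k=k_v$.
Applying $\cA1_e\otimes_\ZZ(-)$, we conclude that $\bigoplus_vM_{k_v}(e,C_v)\sim0$ over $\cA$.
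By \eqref{eq:coherent} this says that $[e\otimes\bv]=0$.

Placing $\cU$ below $\Lambda$ and using $\cA\otimes_\cG(J/J^2)\otimes_\cG\ZZ$ gives $[\bv\otimes e]=0$ in the same way.
\end{proof}

\subsection{The writhe criterion}
\begin{theorem}\label{thm:writhe}
Let $\cL$ and $\cL'$ be connected, with the same oriented graph and vertex algebra $\cI$, and let $P,P',Q,Q'$ be standard bimodules.
Suppose that $\Phi:\cA^\co_\cL[Q]\to\cA^\co_{\cL'}[Q']$ is a tame isomorphism over $\cI$. Then
\[
\cA^\co_\cL[P]\approx\cA^\co_{\cL'}[P']\text{ over }\cI\quad\Longleftrightarrow\quad
\chi(\cA^\co_\cL[P])=\chi(\cA^\co_{\cL'}[P']).
\]
In this case the stable-tame isomorphism can be chosen to induce $\Phi_*$ on homology.
\end{theorem}
\begin{proof}
The condition is clearly necessary.
Conversely, choose a standard $R$ with $n(Q\oplus R)=n(P)$. Proposition~\ref{prop:relations} and $\Phi$ give
\[
\cA^\co_\cL[P]\approx\cA^\co_\cL[Q\oplus R]\cong\cA^\co_{\cL'}[Q'\oplus R].
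\]
By \eqref{eq:euler} and the hypothesis, $n(Q'\oplus R)-n(P')$ lies in $\ker\delta$.
Lemma~\ref{lem:kernel} and Propositions~\ref{prop:relations} and \ref{prop:sweep} then show that $Q'\oplus R\sim P'$ over $\cA^\co_{\cL'}$.
Thus $\cA^\co_{\cL'}[Q'\oplus R]\approx\cA^\co_{\cL'}[P']$.
The first and last equivalences are the identity on $\cA^\co_\cL$ and $\cA^\co_{\cL'}$, so the composite induces $\Phi_*$.
\end{proof}

Theorem~\ref{big:B} is the case $\Phi=\Phi_\gamma$ and $P=P'=0$.

\begin{proof}[Proof of Theorem~{\rm\ref{thm:invariance}}]
Let $\cL$ be connected.
By \eqref{eq:Phi} and \eqref{eq:euler}, $\chi(\cL)-\chi(\cL')$ lies in $\delta N$, which is killed by $p\otimes p$.
By \eqref{eq:normalized}, the DGAs $\cA^\co_\cL[P_{\cL,T}]$ and $\cA^\co_{\cL'}[P_{\cL',T}]$ therefore have the same Euler matrix.
Theorem~\ref{thm:writhe} gives a stable-tame isomorphism between them which induces $\gamma_*$. It descends to the finite quotients by Lemma~\ref{lem:truncate}.

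In general, apply this argument to $\cL^+$ and pass to the quotient \eqref{eq:delete} before truncating.
There an elementary automorphism remains elementary or becomes the identity, and a trivial pair survives or disappears.
\end{proof}

\begin{corollary}\label{cor:bouquet}
Let $\cL$ be connected. The stable-tame class over $\cI$ of the uncorrected DGA $\cA^\co_\cL$ is constant on the isotopy class of $\cL$ if and only if $\Lambda$ has one vertex.
In that case $(\cA_\cL,\cP_\cL)$ is invariant up to ordinary stable-tame isomorphism.
\end{corollary}
\begin{proof}
With one vertex $\delta=0$, so $\chi(\cL)$ is constant and Theorem~\ref{thm:writhe} applies.
Otherwise $\delta v\ne0$ for some $v$.
Dragging a point of an edge $e$ over $v$ by a contact isotopy supported away from the vertices produces a move (IV), which changes $\chi$ by $\pm e\otimes\delta v\ne0$.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:writhe}, for connected graphs the class of $\cB_{\cL,T}$ carries exactly the information in the generalized stable-tame class of $\cA^\co_\cL$ over $\cI$.
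In particular, the classes for different trees determine each other.
No symmetric normalization exists in general.
For the standard unknot with two bivalent vertices, the entries of $\chi(\cA^\co_\cL[P])$ add up to an odd number for every $P$, so this matrix is never preserved by the exchange of the two edges.
\end{remark}

\section{Applications}\label{sec:applications}
In this section all gradings take values in $\ZZ$.

\subsection{Reidemeister torsion}
Let $\cA$ be a finite extension of $\cI$.
An {\em augmentation with support} $S\subset E$ is an additive map $\eps:\cA\to\QQ$ that vanishes on boundaries and in nonzero degrees, is multiplicative on composable paths, and sends $1_e$ to $1$ for $e\in S$ and to $0$ otherwise.

For augmentations $\eps,\eps'$ with supports $S,S'$, consider the bilinearized complex \cite{BC} modulo the vertex generators.
Its basis consists of the generators outside $\cI$ with type in $S\times S'$. Its differential is $\lambda\partial$, where
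\[
\lambda(g_1\cdots g_r)\coloneqq\sum_{g_i\text{ in the basis}}\eps(g_1\cdots g_{i-1})\,\eps'(g_{i+1}\cdots g_r)\,g_i.
\]
When this finite based complex is acyclic, let $\Delta_\cA(\eps,\eps')$ be the absolute value of its torsion \cite{Milnor}, normalized to be $|\det|$ for a complex in degrees $1$ and $0$.

By the chain rule, an elementary automorphism $\Phi$ induces the elementary change of basis $\lambda\Phi$ between the complexes of $(\eps\Phi,\eps'\Phi)$ and $(\eps,\eps')$.
Hence a tame isomorphism $\Phi:\cA\to\cA'$ over $\cI$ preserves acyclicity, and
\begin{equation}\label{eq:torsion}
\Delta_\cA(\eps\Phi,\eps'\Phi)=\Delta_{\cA'}(\eps,\eps').
\end{equation}
Note that $\eps\Phi$ and $\eps$ agree on $\cI$.
For standard $P$, an augmentation of $\cA$ extends by zero to $\cA[P]$.
For any augmentations of $\cA[P]$, the complex is the direct sum of that of $\cA$ and of one complex for each summand of $P$.

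\subsection{The Hopf link}
Let $\cH$ be the link whose front has two left cusps one above the other, two crossings of the middle strands, and two right cusps.
Take the Lagrangian projection given by Ng's resolution \cite{Ng2003}, and put a bivalent vertex $v_i$ on the loop that replaces the $i$-th right cusp.
Let $e_i$ be the edge at $v_i$, let $a_i$ be the crossing of the loop, and let $t_i$ be the vertex generator of the sector inside the loop.
The other crossings $x$ and $y$ have types $(e_1,e_2)$ and $(e_2,e_1)$.
For a suitable potential $|a_i|=1$, $|x|=|y|=|t_i|=0$, and
\[
\partial a_1=\pm t_1\pm1_{e_1}\pm xy,\qquad
\partial a_2=\pm t_2\pm1_{e_2}\pm yx,\qquad
\partial x=\partial y=0.
\]
The signs will not matter.

An augmentation of full support is given by any values $\eps(x),\eps(y)$ for which the forced values $\eps(t_i)=\pm1\pm\eps(xy)$ are nonzero. The other generator of degree zero at $v_i$ goes to $\eps(t_i)^{-1}$.
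In particular, $\eps(xy)$ is determined by the restriction of $\eps$ to $\cI$.
There is also an augmentation with support $\{e_1\}$, and it sends $t_1$ to $\pm1$.

Let $\eps$ have full support. If $\eps'$ has full support too, the linearized differential is
\[
a_1\mapsto\pm(\eps'(y)x+\eps(x)y),\qquad a_2\mapsto\pm(\eps(y)x+\eps'(x)y).
\]
If $\eps'$ has support $\{e_1\}$, the basis is $a_1,y$ and $a_1\mapsto\pm\eps(x)y$.
A basic summand at $v_i$ contributes either nothing or a complex $\QQ\to\QQ$, whose differential is $\pm\eps(t_i)^{\pm1}$ or $\pm\eps'(t_i)^{\pm1}$.
Write $n(P)=\sum_{i,j}(n_{ij}\,v_i\otimes e_j+n'_{ij}\,e_j\otimes v_i)$.
By Proposition~\ref{prop:relations}, there are signs $\kappa_i,\kappa'_i$, independent of $P$, such that in the two cases the torsion of $\cA^\co_\cH[P]$ is
\begin{align}
\Delta(\eps,\eps')&=|\eps(xy)-\eps'(xy)|\prod_{i,j}|\eps(t_i)|^{\kappa_in_{ij}}\,|\eps'(t_i)|^{\kappa'_in'_{ij}},\label{eq:full}\\
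\Delta(\eps,\eps')&=|\eps(x)|\prod_i|\eps(t_i)|^{\kappa_in_{i1}}.\label{eq:half}
\end{align}
In each case the complex is acyclic exactly when the first factor is nonzero.

\begin{theorem}\label{thm:Hopf}
The following hold over $\cI$.
\begin{enumerate}
\item There is a graph $\cH'$ isotopic to $\cH$ with $\chi(\cH')=\chi(\cH)$ and $\cA^\co_{\cH'}\not\approx\cA^\co_\cH$.
\item Let $\gamma$ be the loop that slides $v_1$ once around its component. For every standard bimodule $P$, no stable-tame automorphism of $\cA^\co_\cH[P]$ induces $\gamma_*$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Slide $v_1$ through one crossing.
Then $\cA^\co_{\cH'}\approx\cA^\co_\cH[P]$, where $n(P)$ has exactly one nonzero coefficient. Since $\delta=0$, the writhe matrix is unchanged.
Choose $\eps,\eps'$ of full support with $\eps(xy)=3$ and $\eps'(xy)=4$, so that all $|\eps(t_i)|$ and $|\eps'(t_i)|$ are at least $2$.
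An isomorphism over $\cI$ preserves the first factor of \eqref{eq:full}, while the product differs from $1$.
So $\cA^\co_\cH\approx\cA^\co_\cH[P]$ would contradict \eqref{eq:torsion}.

(2) The component has rotation number zero, so $\gamma$ returns the potential to itself.
During $\gamma$ the edge $e_1$ passes under $v_1$ exactly once, and nothing passes $v_2$.
So in \eqref{eq:Phi} the difference $n(Q)-n(Q')$ has $n_{11}=\pm1$ and $n_{21}=0$.
Take $\eps(x)=1$ and $\eps(y)=3$, and let $\eps'$ have support $\{e_1\}$.
By \eqref{eq:torsion} and \eqref{eq:half},
\[
|\eps\Phi_\gamma(x)|=|\eps(t_1)|^{\pm1}\ne1.
\]
The same equations give $|\eps\Psi(x)|=1$ for a stable-tame automorphism $\Psi$ of $\cA^\co_\cH[P]$.
Since $x$ is a cycle and $\eps$ kills boundaries, $\Psi_*$ and $\gamma_*$ differ on the class of $x$.
\end{proof}

\begin{remark}
For links one usually makes the $t_i$ strictly invertible and counts multiplication of a generator by $t_i^{\pm1}$ as elementary, which hides this obstruction.
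The free algebras of Legendrian graphs contain no such units.
\end{remark}

\subsection{Handcuff graphs}
Join $v_1$ to $v_2$ by a Legendrian edge $\beta$, with a potential that orients it towards $v_2$.
Rotating a thin tubular neighborhood of $e_1$ about its core $k$ times carries $\beta$ to a smooth arc with the same germs at its ends.
Approximate this arc by a Legendrian arc, keeping those germs.
Then stabilize it, at least once, so that its tangent line makes as many half turns as that of $\beta$. This is possible because the two numbers have the same parity and stabilizations change them by $2$ in either direction.

Call the resulting edge $\alpha$, give its ends the potentials of $\beta$, and let $\cL_k$ be its union with $\cH$.
The $\cL_k$ are smoothly isotopic. They have the same cycles, the same vertex algebra and the unique spanning tree $T=\{\alpha\}$.
We take the last stabilization so small that its loop is the region of least area. The crossing $z$ of this loop then satisfies $\partial z=1_\alpha$, after a change of sign if necessary.

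\begin{theorem}\label{thm:handcuffs}
Let $k\neq l$.
\begin{enumerate}
\item The pairs $(\cA_{\cL_k},\cP_{\cL_k})$ and $(\cA_{\cL_l},\cP_{\cL_l})$ are generalized stable-tame isomorphic.
\item The DGAs $\cA^\co_{\cL_k}$ and $\cA^\co_{\cL_l}$ are quasi-isomorphic, compatibly with the maps from their vertex algebra.
\item $\cB_{\cL_k,T}\not\approx\cB_{\cL_l,T}$ over $\cI^\fin$, so $\cL_k$ and $\cL_l$ are not isotopic. Regarded as tethers for $\cH$, they also give distinct classes $\cB_{\cH,T}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We follow Dimitroglou Rizell's argument for acyclic DGAs \cite{DR}.
In $\cA_{\cL_k}$, and in any of its generalized stabilizations, $\partial z=1$.
Replace each non-vertex generator $g\ne z$ by the cycle $g-z\partial g$. This is a tame change by triangularity.
It turns a trivial pair into two cycles of adjacent degrees.
So the stable-tame class depends only on the Euler characteristic of the set of non-vertex generators.
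Since $\delta v_2=\alpha$, a generalized stabilization at $v_2$ changes this number by $+1$ or $-1$, as we choose.

(2) It suffices to show that $\cA^\co_{\cL_k}\to\cA^\co_{\cL_k}/(1_\alpha)=\cA^\co_\cH$ has acyclic kernel. A similar lemma appears in \cite{Backe}.
Give $z$ weight $0$ and $\rho_{ab}$ weight $(b-a)^2$. Give the other crossings, inductively, positive integer weights so large that $\partial$ lowers the weight of each of them.
The kernel is spanned by the paths $w=w_1w_2$ that visit $\alpha$, where $w_1$ ends at the first visit. Put $h(w)=(-1)^{|w_1|}w_1zw_2$. Then
\[
(\partial h+h\partial)w=w+(-1)^{|w_1|}(\partial w_1)zw_2+h\bigl((\partial w_1)w_2\bigr).
\]
As $w_1$ does not contain $z$, the last two terms have smaller weight than $w$.
So the null-homotopic map $\partial h+h\partial$ is invertible, and the kernel is acyclic.

(3) Let $c_k$ be the signed number of crossings of $\alpha$ over $\cH$ in $\cL_k$.
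The difference of the edges $\alpha$ of $\cL_k$ and $\cL_l$ is homologous, in the complement of $\cH$, to $\pm(k-l)$ meridians of $e_1$.
Computing its linking number with $\cH$ gives $c_k-c_l=\pm(k-l)\neq0$.

We have $s(\alpha)=v_2$ and $s(e_i)=0$.
So for the tether $\cL_k$ the element $\nu(\cH,T)$ has $n_{11}=n_{12}=0$ and $n_{21}+n_{22}=-c_k$.
Take $\eps,\eps'$ of full support with $\eps(xy)=3$ and $\eps'(xy)=0$. Then $|\eps(t_2)|\ge2$ and $|\eps'(t_i)|=1$, and \eqref{eq:full} gives
\[
\Delta(\eps,\eps')=3\,|\eps(t_2)|^{-\kappa_2c_k}.
\]
This value depends only on $k$ and on the restrictions of $\eps,\eps'$ to the vertex generators.
By \eqref{eq:torsion}, the DGAs $\cA^\co_\cH[P_{\cH,T}]$ for the tethers $\cL_k$ and $\cL_l$ are not stable-tame isomorphic over their vertex algebra.
Both assertions now follow from \eqref{eq:delete} and Lemma~\ref{lem:truncate}.
\end{proof}

\begin{thebibliography}{99}
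\bibitem{AGI}
D.~\'Alvarez-Gavela and K.~Igusa, `A Legendrian Turaev torsion via generating families', arXiv:1911.01393.

\bibitem{AB}
B.~H. An and Y.~Bae, `A Chekanov--Eliashberg algebra for Legendrian graphs', {\em J. Topol.}, 13 (2020), 777--869; arXiv:1803.05717.

\bibitem{ABS1}
B.~H. An, Y.~Bae and T.~Su, `Augmentations and ruling polynomials for Legendrian graphs', arXiv:1911.11563.

\bibitem{ABS2}
B.~H. An, Y.~Bae and T.~Su, `Augmentations are sheaves for Legendrian graphs', arXiv:1912.10782.

\bibitem{AE}
J.~Asplund and T.~Ekholm, `Chekanov--Eliashberg dg-algebras for singular Legendrians', arXiv:2102.04858.

\bibitem{Backe}
M.~B\"acke, `Contact homology computations for singular Legendrian knots and the surgery formula in two dimensions', arXiv:2303.12178.

\bibitem{BC}
F.~Bourgeois and B.~Chantraine, `Bilinearized Legendrian contact homology and the augmentation category', {\em J. Symplectic Geom.}, 12 (2014), no. 3, 553--583.

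\bibitem{Chekanov2002}
Y.~Chekanov, `Differential algebra of Legendrian links', {\em Invent. Math.}, 150 (2002), no. 3, 441--483.

\bibitem{DR}
G.~Dimitroglou Rizell, `Nontriviality results for the characteristic algebra of a DGA', arXiv:1512.03570.

\bibitem{EN2015}
T.~Ekholm and L.~Ng, `Legendrian contact homology in the boundary of a subcritical Weinstein 4-manifold', {\em J. Differential Geom.}, 101 (2015), no. 1, 67--157.

\bibitem{EL}
T.~Etg\"u and Y.~Lekili, `Fukaya categories of plumbings and multiplicative preprojective algebras', arXiv:1703.04515.

\bibitem{ENS2002}
J.~B. Etnyre, L.~Ng and J.~M. Sabloff, `Invariants of Legendrian knots and coherent orientations', {\em J. Symplectic Geom.}, 1 (2002), no. 2, 321--367.

\bibitem{Leverson}
C.~Leverson, `Augmentations and rulings of Legendrian knots', {\em J. Symplectic Geom.}, 14 (2016), no. 4, 1089--1143.

\bibitem{Milnor}
J.~Milnor, `Whitehead torsion', {\em Bull. Amer. Math. Soc.}, 72 (1966), 358--426.

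\bibitem{Ng2003}
L.~Ng, `Computable Legendrian invariants', {\em Topology}, 42 (2003), no. 1, 55--82.
\end{thebibliography}
\end{document}
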